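\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\bend}{\operatorname{bend}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{How Long Does It Take to Get Close\\ to the Median Shape?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

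\begin{abstract}
We revisit the problem of fitting a shape to $n$ points in fixed dimension, so as to minimize the sum of the distances or of their squares. Har-Peled gave a $(1+\eps)$-approximation in $O(n+\poly(\log n,1/\eps))$ time, with a polynomial whose degree he estimated at $20$ to $60$ already for circles. For the same class of problems, we give a randomized algorithm with running time $O(n+\eps^{-\max(2,k/2)-\delta})$. Here $k$ is the number of parameters of the shape other than its radius, and $\delta>0$ is any constant. For spheres in $\R^k$ the time is $O(n+\eps^{-k/2-\delta})$ for every $k\ge2$. In particular, a circle can be fitted in $O(n+\eps^{-1-\delta})$ time.

We also show that the exponent $k/2$ is optimal for $L_1$-fitting a sphere, for every $k\geq 2$, unless exhaustive search for constraint satisfaction can be beaten by a polynomial factor. The algorithm has a deterministic version, which is also linear in $n$.
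\end{abstract}

\section{Introduction}

Given $n$ points in the plane, which circle passes closest to them? If closeness is measured by the largest distance, then a $(1+\eps)$-approximate answer can be found in $O(n+\eps^{-O(1)})$ time, and the same holds for spheres, cylinders and many other shapes \cite{AHV04}. One stray point can ruin such a fit. It is therefore common to minimize the sum of the distances (\emph{$L_1$-fitting}) or of their squares (\emph{$L_2$-fitting}). These objectives are non-convex and involve sums of many square roots.

Har-Peled \cite{Har07} treated them in a common framework. Given non-negative polynomials $p_1,\dots,p_n$ of constant degree on $\R^{d-1}$, and $q\in\{1,2\}$, one has to minimize
\begin{equation}\label{eq:problem}
   \sum_{i=1}^n \bigl|\sqrt{p_i(x)}-r\bigr|^q
   \qquad\text{over } (x,r)\in\R^{d-1}\times\R .
\end{equation}
His main theorem is a Monte Carlo $(1+\eps)$-approximation in $O(n+\poly(\log n,1/\eps))$ time. The degree of the polynomial grows with the linearization dimension of the $p_i$. He estimated it to be between $20$ and $60$ for circles, and asked for an improvement.

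Later work concentrated on coresets. Varadarajan and Xiao \cite{VX12} bounded sensitivities by peeling $L_\infty$-coresets, which gives coresets of size $\eps^{-2}\log^{O(1)}n$ for circle fitting. Epstein and Feldman \cite{EF20} constructed and implemented coresets for spheres. A non-convex problem still has to be solved on the coreset. For circles one can use the $O(n^2\eps^{-2}\log^2n)$ time algorithm of Har-Peled and Koltun \cite{HK05}, for a total time of $n+\eps^{-6}$ up to logarithmic factors. We know of no better published bound, and of no earlier lower bound on the exponent.

\paragraph{Our results.}
Let $k$ be the dimension of the set over which $x$ ranges, so $k=d-1$ in \eqref{eq:problem}. Let $\kappa$ be the dimension of the family from which the $p_i$ are taken. It is at most the number of their coefficients. For any constant $\delta>0$, we compute a $(1+\eps)$-approximation, with high probability, in time
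\[
   O\bigl(n+\eps^{-\alpha-\delta}\bigr),
   \qquad\text{where}\quad
   \alpha=\max\Bigl(\frac k2,\ \frac{2\kappa}{\kappa+2}\Bigr).
\]
A deterministic version has $\alpha=\max(k/2,\kappa)$. See Theorem~\ref{thm:main}. The main cases are as follows.
\begin{center}
\begin{tabular}{l|c|c}
 problem & $\alpha$ (randomized) & lower bound for $L_1$\\ \hline
 circles in the plane & $1$ & $1$\\
 spheres in $\R^k$, $k\ge2$ & $k/2$ & $k/2$\\
 problem \eqref{eq:problem}, $d\ge5$ & $(d-1)/2$ & $(d-1)/2$\\
 problem \eqref{eq:problem}, $d=3,4$ & less than $2$ & $(d-1)/2$\\
 cylinders in $\R^j$, $j\ge2$ & $j-1$ & ---
\end{tabular}
\end{center}
The lower bounds are conditional. They assume that exhaustive search for constraint satisfaction cannot be beaten by a polynomial factor when the arity is a small constant fraction of the number of variables (Theorem~\ref{thm:lower}). On the way we obtain, in $O(n)$ time, a coreset of size $\eps^{-2\kappa/(\kappa+2)}\log^{O(1)}(n/\eps)$. For circles this is nearly linear in $1/\eps$.

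\paragraph{Techniques and their sources.}
A change of variables turns the objective into a difference of two convex functions. We then descend through a hierarchy of boxes in which these functions are closer and closer to affine. In each box we add up the affine parts of the terms exactly, and sample only the remainders. The key step, Lemma~\ref{lem:cover}, shows that the radius need not be counted as a dimension when bounding the number of boxes.

Several ingredients are borrowed. The peeling in Section~\ref{sec:reduction} is a variant of that in \cite{AHY08,VX12}. Sampling within cells of small diameter is familiar from the approximation of zonoids \cite{BL88,Mat96}. The exponent $k/2$ goes back to Dudley \cite{Dud74}. Our boxes play the role of the Macbeath regions of Arya, da Fonseca and Mount \cite{AFM17}, and our way of counting them is akin to the primal--polar volume arguments of \cite{AAFM20}. The smoothing that we use to define them follows Bubeck and Eldan \cite{BE15}.

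\paragraph{Paper organization.}
Section~\ref{sec:prelim} states the problem and collects tools. Section~\ref{sec:thin} shows how to thin out a sum of functions, and Section~\ref{sec:reduction} uses this to build the coreset. Section~\ref{sec:dc} describes the search. The main theorem is proved in Section~\ref{sec:main}, and the lower bound in Section~\ref{sec:lower}. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

The last coordinate direction is \emph{vertical}. A set is \emph{simple} if it is semi-algebraic of constant complexity, with arbitrary real coefficients. A function is simple if its graph is. A family $\{h_a\}_{a\in A}$ of functions is simple if $(a,z)\mapsto h_a(z)$ is, and its \emph{dimension} is $\dim A$.

We work in the real RAM model, in which the roots of a polynomial of constant degree are found in constant time. The floor function is needed only for numbers of magnitude $O(n)$. We use the following standard facts \cite{BPR06,vdD98}.
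\begin{itemize}
\item A set defined from simple sets by a first-order formula of constant size is simple, and can be computed in constant time. A simple surjection has a simple right inverse.
\item Given $m$ simple sets, one can partition the space in $m^{O(1)}$ time into simple cells, so that each of the sets is a union of cells.
\item A simple function on an open set is $C^1$ outside a closed simple set of smaller dimension. In one variable, it has $O(1)$ monotone pieces.
\end{itemize}
By the first fact, to compute $O(1)$ simple objects with a given first-order property in constant time, it suffices to prove that they exist.

The notation $\tO$ hides factors of $\log^{O(1)}(n/\eps)$. \emph{High probability} means probability at least $1-(\eps/n)^c$, for any desired constant $c$. We assume throughout that $\eps$ is below a suitable constant.

\subsection{Problem Statement}\label{sec:statement}

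For circle fitting, a point $s\in\R^2$ gives the polynomial $p(x)=\|x-s\|^2$. Its distance from the circle with center $x$ and radius $r$ is $|\sqrt{p(x)}-r|$. The center has two degrees of freedom, and so does $p$.

In general, we are given a non-empty closed simple set $\cD\subseteq\R^{d-1}\times\R$, whose projection $X$ to $\R^{d-1}$ has dimension at most $k$. We are also given a simple set $\cA$, of dimension at most $\kappa$, of polynomials of constant degree that are non-negative on $X$. (A polynomial is identified with its coefficient vector, and $k,\kappa\geq1$.) The input is a multiset $\cG$ of $n$ elements of $\cA$. Fix $q\in\{1,2\}$. For a set $\cC\subseteq\cA$ with positive weights $w_p$, the \emph{price} of $(x,r)$ is
\[
   \nu_\cC(x,r)=\sum_{p\in\cC}w_p\,\bigl|\sqrt{p(x)}-r\bigr|^q .
\]
We write $\nu=\nu_\cG$, with unit weights, and $\opt=\inf_\cD\nu$. Problem \eqref{eq:problem} is the case where $\cD=\R^d$ and $\cA$ consists of all non-negative polynomials up to a given degree.

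It can happen that $\opt=0$ is not attained, as when a circle is fitted to collinear points. Then no approximation exists, and our algorithm reports this.

\subsection{Charts and Square Roots}

\begin{theorem}[Yomdin--Gromov \cite{Gro87}; see {\cite[Theorem 1]{BN19}}]\label{thm:yg}
Let $S\subseteq[-1,1]^M$ be a simple set of dimension at most $j$. Then $S$ is the union of the images of $O(1)$ simple $C^5$ maps $(0,1)^j\to S$, whose derivatives up to order five are $O(1)$.
\end{theorem}

We fold the cube, so that the charts have no boundary.

\begin{lemma}\label{lem:charts}
Let $Y$ be a simple set of dimension at most $j$, and let $V$ be a vector space spanned by $O(1)$ simple functions on $Y$. In constant time one can compute $O(1)$ simple maps $\phi:(\R\setminus\{\pm1\})^j\to Y$, called \emph{charts}, such that the sets $\phi((-1,1)^j)$ cover $Y$, and the following holds. For every bounded $v\in V$, the function $v\circ\phi$ extends to a $C^4$ function on $\R^j$ whose derivatives up to order four are $O(\sup_Y|v|)$.
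\end{lemma}

\begin{proof}
Take an Auerbach basis $v_1,\dots,v_M$ of the space of bounded functions in $V$. Thus $\sup|v_i|=1$, and every bounded $v\in V$ equals $\sum_i c_iv_i$ with $|c_i|\le\sup|v|$. Apply Theorem~\ref{thm:yg} to the image of $Y$ under $\mathbf v=(v_1,\dots,v_M)$. Each resulting map $\psi$ has Lipschitz derivatives up to order four, so it is $C^4$ on the closed cube.

The function $\omega(s)=1/2+s/(1+s^2)$ has bounded derivatives. It maps both $(-1,1)$ and $\R\setminus\{\pm1\}$ onto $(0,1)$. Let $\phi$ apply $\omega$ to each coordinate, then $\psi$, and then a simple right inverse of $\mathbf v$.
\end{proof}

Identities and non-strict inequalities on $Y$ carry over to the extensions by continuity. Call a function $u$ \emph{$\sigma$-semiconvex} if $u(y)+\sigma\|y\|^2$ is convex. Part (i) of the next lemma is Glaeser's inequality \cite{Gla63}. Part (ii) is also a consequence of the Fefferman--Phong decomposition \cite{FP78}.

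\begin{lemma}\label{lem:sqrt}
Let $F:\R^j\to[0,\infty)$ be $C^4$.
\begin{enumerate}
\item[(i)] If its second derivatives are $O(\sigma^2)$, then $\sqrt F$ is $O(\sigma)$-Lipschitz.
\item[(ii)] If its fourth derivatives are $O(\sigma^2)$, then $\sqrt F$ is $O(\sigma)$-semiconvex.
\end{enumerate}
\end{lemma}

\begin{proof}
By restricting to a line, and adding a constant that tends to zero, we may assume that $j=1$ and $F>0$. It suffices to bound the derivatives of $\sqrt F$ at $0$.

(i) The quadratic $F(0)+F'(0)s+C\sigma^2s^2$ is at least $F(s)$, and so is non-negative. Hence $F'(0)^2\le4C\sigma^2F(0)$.

(ii) Add $C\sigma^2s^4$ to the cubic Taylor polynomial of $F$. The result is a non-negative quartic, and hence a sum of two squares. That is, it equals $\|a_0+a_1s+a_2s^2\|^2$, where $a_i\in\R^2$ and $\|a_2\|^2=C\sigma^2$. Its square root has the same second derivative at $0$ as $\sqrt F$. This square root is at least $\ip{a_0/\|a_0\|}{a_0+a_1s+a_2s^2}$, with equality at $s=0$. So the second derivative is at least $-2\|a_2\|$.
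\end{proof}

\section{Thinning a Sum of Functions}\label{sec:thin}

The next lemma is the only place where the algorithm uses randomness. We treat both versions together, by setting
\[
   \beta=\frac{2\kappa}{\kappa+2}\quad\text{(randomized)}
   \qquad\text{or}\qquad \beta=\kappa\quad\text{(deterministic)}.
\]
In the randomized version, all error bounds hold with high probability.

\begin{lemma}\label{lem:thin}
Let $g_1,\dots,g_m:Z\to[0,1]$ be simple functions, where $m=O(n)$, with masses $\mu_i>0$ of sum $\mu$. Suppose we have \emph{labels} $s_i\in[-1,1]^\kappa$ such that $\sup_Z|g_i-g_j|=O(\|s_i-s_j\|)$. Let $(\eps/n)^{O(1)}\le\theta\le1$. In $O(m)$ time one can compute masses $\mu_i'\ge0$ of sum $\mu$, of which $\tO(\theta^{-\beta})$ are non-zero, such that $|\sum_i(\mu_i-\mu_i')g_i|\le\theta\mu$ on $Z$.
\end{lemma}

\begin{proof}
Distribute the labels into a uniform grid with $N$ cells, for $N$ as specified below. (If $N\ge m$, keep all the masses.) Two functions in the same cell differ by $O(N^{-1/\kappa})$. In the deterministic version, take $N=\Theta(\theta^{-\kappa})$ and move the mass of each cell to one of its functions.

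In the randomized version, split the cells greedily into $O(N)$ groups in total, each of which is a singleton or has mass at most $2\mu/N$. In each group, pick a function with probability proportional to its mass, and give it the mass of the group. At a fixed $z$, the error is a sum of $O(N)$ independent variables of mean zero and magnitude $O(\mu N^{-1-1/\kappa})$. By Hoeffding's inequality, its absolute value exceeds $\theta\mu/2$ with probability at most $2\exp(-\Omega(\theta^2N^{1+2/\kappa}))$.

The sets $\{g_i\le j\theta/4\}$, for integers $0\le j\le4/\theta$, split $Z$ into $(m/\theta)^{O(1)}$ cells. In each of them the error varies by at most $\theta\mu/2$. A union bound over one point per cell shows that $N=\tO(\theta^{-\beta})$ suffices.
\end{proof}

If the functions of a simple family are uniformly Lipschitz in $z$, then labels always exist, however badly the family is parameterized.

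\begin{lemma}\label{lem:labels}
Let $Z=[-2,2]^j$, and let $\{g_a\}_{a\in A}$ be a simple family, of dimension at most $\kappa$, of $1$-Lipschitz functions $Z\to[0,1]$. In constant time one can split $A$ into $O(1)$ simple pieces, each with a simple map $s$ into $[-1,1]^\kappa$, so that $\sup_Z|g_a-g_b|=O(\|s(a)-s(b)\|)$ within each piece.
\end{lemma}

\begin{proof}
We use induction on $\dim A$, the case of dimension zero being trivial. So we may discard simple subsets of smaller dimension. By cell decomposition, we may assume that $A$ is an open subset of $(0,1)^\kappa$. Write $g(a,z)=g_a(z)$. Let $E\subseteq A\times Z$ be a relatively closed, nowhere dense, simple set that contains $A\times\partial Z$, and outside of which $g$ is $C^1$. After discarding, every fiber $E_a$ is nowhere dense in $Z$. Since the $g_a$ are $1$-Lipschitz, it follows that $g$ is continuous on all of $A\times Z$.

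Let $z(a)\notin E_a$ depend on $a$. Wherever $z(\cdot)$ is differentiable in a direction $v$, the chain rule gives
\begin{equation}\label{eq:chain}
   |\ip{(\nabla_a g)(a,z(a))}{v}|\le \bigl|\partial_v[g(a,z(a))]\bigr|+\|\partial_v z(a)\| .
\end{equation}
Put $K_a=\{\nabla_ag(a,z): z\notin E_a\}$. We claim that the set of $a$ for which $K_a$ is unbounded has empty interior. Otherwise there are a coordinate direction $v$ and a segment $I$ parallel to it, such that $\ip{K_a}{v}$ is unbounded for all $a\in I$. For any $R$, we can then choose a simple map $z(\cdot)$ on $I$, of complexity independent of $R$, for which the left side of \eqref{eq:chain} exceeds $R$. But the right side has integral $O(1)$ over $I$, since the functions in it are bounded and have $O(1)$ monotone pieces. This proves the claim, and we may assume that every $K_a$ is bounded.

Choose from $K_a$ a basis of its span with at least half the largest possible volume. By Cramer's rule, this yields simple maps $z_1,\dots,z_\kappa$ (repetitions allowed), such that every vector of $K_a$ is a combination of the vectors $(\nabla_ag)(a,z_i(a))$ with coefficients in $[-2,2]$. After discarding, the bounded map $\Gamma(a)=\bigl(z_i(a),g(a,z_i(a))\bigr)_{i\le\kappa}$ is $C^1$. By \eqref{eq:chain},
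\[
   |\ip{\nabla_ag(a,z)}{v}|=O(\|\partial_v\Gamma(a)\|)\qquad\text{for all $v$ and all }(a,z)\notin E .
\]
Theorem~\ref{thm:yg}, applied to the graph of $\Gamma$, covers $A$ by $O(1)$ maps $\phi:(0,1)^\kappa\to A$ for which $\Gamma\circ\phi$ has derivatives $O(1)$. Hence $\|\nabla_s g(\phi(s),z)\|=O(1)$ whenever $(\phi(s),z)\notin E$.

Fix a segment $ss'$ in the cube. By Fubini's theorem, for almost every $z$ the condition $(\phi(\cdot),z)\notin E$ fails only on a null, and hence finite, subset of the segment. For these $z$ we get $|g(\phi(s),z)-g(\phi(s'),z)|=O(\|s-s'\|)$, and by continuity this holds for all $z$. The labels are given by right inverses of the maps $\phi$.
\end{proof}

\section{The Reduction to a Coreset}\label{sec:reduction}

We split the input into layers. For every shape, the largest distance in a layer will be matched, up to a constant factor, by many input elements.

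\begin{lemma}\label{lem:layers}
In $O(n)$ deterministic time one can partition $\cG$ into \emph{layers} $S_1,\dots,S_L$, where $L=O(\log n)$ and $|S_1|\ge n/4$, and compute simple sets $\cA_l$ with $S_l\subseteq\cA_l\subseteq\cA$, such that the simple functions
\[
   e_l(x,r)=\sup_{p\in\cA_l}\bigl|\sqrt{p(x)}-r\bigr|
\]
satisfy $|S_l|\,e_l^q=O(\nu)$ on $\cD$.
\end{lemma}

\begin{proof}
Represent $p$ by its coefficient vector followed by a $1$. This is a vector in $\R^M$, for some $M=O(1)$. For a linearly independent set $B$, let $\Pi(B)=\{\sum_{b\in B}c_bb:|c_b|\le1\}$.

Let $\cG'$ be the set of vectors not yet assigned to a layer. In $O(|\cG'|)$ deterministic time \cite{CM96}, compute a subset $R$ of constant size that is a $1/(4M)$-approximation for intersections of $2M$ halfspaces. That is, the fractions of $R$ and of $\cG'$ in any such intersection differ by at most $1/(4M)$.

For $j=1,\dots,J$, where $J=\lceil|R|/(2M)\rceil$, let $R_j=R\setminus(B_1\cup\dots\cup B_{j-1})$, and let $B_j\subseteq R_j$ be a basis of the span of $R_j$ of maximum volume. Then $R_j\subseteq\Pi(B_j)$, by Cramer's rule. Put $\Pi=\Pi(B_J)$. The next layer is $S_l=\cG'\cap\Pi$, with $\cA_l=\cA\cap\Pi$. Since $|R_J|\ge|R|/2$, we have $|S_l|\ge|\cG'|/4$. This gives the bounds on $L$ and on the time.

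Let $f$ be a linear functional. As $B_J\subseteq\Pi(B_j)$, every $B_j$ contains a vector at which $|f|\ge M^{-2}\max_\Pi|f|$. So this inequality holds for at least a $1/(2M)$ fraction of $R$, and thus for at least $|S_l|/(4M)$ input vectors.

Now fix $(x,r)\in\cD$. If $r>0$, put $f(p)=p(x)-r^2$ and $\psi(s)=s/(r+\sqrt s)$. If $r\le0$, put $f(p)=p(x)$ and $\psi(s)=|r|+\sqrt s$. In both cases, $|\sqrt{p(x)}-r|$ is within a factor of two of $\psi(|f(p)|)$. Also, $\psi$ is increasing and $\psi(M^2s)\le M^2\psi(s)$. Hence $|\sqrt{p(x)}-r|\geq e_l(x,r)/(4M^2)$ for at least $|S_l|/(4M)$ elements of $\cG$.
\end{proof}

\begin{theorem}\label{thm:coreset}
In $O(n)$ time one can compute a weighted subset $\cC\subseteq\cG$ of size $\tO(\eps^{-\beta})$, such that $|\nu_\cC-\nu|\le\eps\nu$ on $\cD$. The total weight of $\cC\cap S_l$ is $|S_l|$, for every $l$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:charts} to $\cA_l$ and the space of affine functions. Assign each $p\in S_l$ to a chart, and label it by a preimage in $(-1,1)^\kappa$.

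Fix a chart $\phi$ and a point $(x,r)\in\cD$. Let $e=e_l(x,r)$, and let $F(s)\ge0$ be the value of the polynomial $\phi(s)$ at $x$. On $\cA_l$, the affine function $p\mapsto p(x)-r^2$ is bounded by $e(e+2|r|)$. So the first and second derivatives of $F$ are $O(e(e+|r|))$. If $|r|\le2e$, then $\sqrt F$ is $O(e)$-Lipschitz by Lemma~\ref{lem:sqrt}(i). Otherwise $r>2e$ and $\sqrt F\ge r/2$, so again $\|\nabla\sqrt F\|=O(e)$.

Thus the labels are valid for the functions $g_p(x,r)=|\sqrt{p(x)}-r|^q/e_l(x,r)^q$, where $0/0=0$. Apply Lemma~\ref{lem:thin} to each chart of each layer, with unit masses and $\theta=c\eps/L$ for a small constant $c$. The total error is at most $\theta\sum_l|S_l|e_l^q\le\eps\nu$.
\end{proof}

\section{A Fast Approximation Algorithm}\label{sec:dc}

In this section we minimize a difference of two sums of convex functions, up to an additive error. Points are written as $z=(y,t)\in\R^k\times\R$, and $Q=[-1,1]^{k+1}$.

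\begin{defn}
A \emph{box} is a set $P=c+TQ$, where the matrix $T$ is invertible and its last column is vertical. Put $\lambda P=c+\lambda TQ$. For a convex function $h$ on $3P$, let
\[
   \bend(h,P)=\sum_{v\text{ a vertex of }3P}\bigl(h(v)-h(c)\bigr).
\]
For $z\in P$, let $\gap(z)$ be $h(z)$ minus the minimum of $h$ on the vertical chord of $2P$ through $z$.
\end{defn}

The bend is linear in $h$ and vanishes on affine functions. So if the affine function $\ell$ supports $h$ at $c$, then
\begin{equation}\label{eq:bend}
   0\le h-\ell\le\bend(h,P)\qquad\text{on }3P .
\end{equation}
In coordinates where $P=Q$, it follows that the subgradients of $h-\ell$ on $2Q$ have norm at most $\bend(h,P)$.

\subsection{Covering the Vertical Minima}

To reduce the bend by a factor of $\eta$ throughout $P$, one may need about $\eta^{-(k+1)/2}$ boxes. The points of small gap need fewer, even though they may fill $P$ or follow a complicated surface.

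\begin{lemma}\label{lem:cover}
Let $H$ be convex on $3P$ with $\bend(H,P)\le B$, and let $\eta>0$ be sufficiently small. One can compute $\eta^{-k/2}\log^{O(1)}(1/\eta)$ boxes $P'$, each with $3P'\subseteq2P$ and $\bend(H,P')\le\eta B$, that cover all points of $P$ of gap at most $\eta B$. This takes $\eta^{-O(1)}$ operations and evaluations of $H$ and its subgradients. The constants depend only on $k$.
\end{lemma}

\begin{proof}
Normalize so that $P=Q$ and $B=1$, and let $\ell$ support $H$ at $0$. If the vertical slope of $\ell$ exceeds $2$ in absolute value, then all gaps exceed $1$ by \eqref{eq:bend}, and we are done. Otherwise subtract $\ell(y,0)$, which changes neither bends nor gaps. Now the subgradients of $H$ on $2Q$ have norm at most $3$. We first show that $Z=\{z\in Q:\gap(z)\le2\eta\}$ has a small cover.

\emph{Smoothing.} Put $\theta=c\eta/\log(1/\eta)$, for a small constant $c$, and $\Lambda=\log(1/\theta)$. Define $H^*(\zeta)=\max_{z\in2Q}(\ip\zeta z-H(z))$ and
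\[
   \Psi(z)=\frac{\|z\|^2}{2}+\log\int_{\|\zeta\|\le4}
   \exp\Bigl(\frac{\ip\zeta z-H^*(\zeta)}{\theta}\Bigr)\,d\zeta .
\]
For $z\in2Q$, the quantity $\ip\zeta z-H^*(\zeta)$ is at most $H(z)$, equals $H(z)$ when $\zeta$ is a subgradient at $z$, and is $O(1)$-Lipschitz in $\zeta$. Hence
\begin{equation}\label{eq:smooth}
   |\Psi-H/\theta|=O(\Lambda)\qquad\text{on }2Q.
\end{equation}
The integrand is proportional to a log-concave probability density. The first three derivatives of the logarithmic term are the mean, the covariance and the third central moment of $\zeta/\theta$ under this density. So on $2Q$ we have $\|\nabla\Psi\|=O(1/\theta)$ and $I\preceq\nabla^2\Psi\preceq O(\theta^{-2})I$.

A centered log-concave real random variable $W$ satisfies $|\mathbb EW^3|\le2(\mathbb EW^2)^{3/2}$ \cite[Lemma 2]{BE15}. Thus $\Psi$ is self-concordant: $|\nabla^3\Psi(z)[v,v,v]|\le2\|v\|_z^3$, where $\|v\|_z^2=v^{\mathsf T}\nabla^2\Psi(z)v$. By \cite[Theorem 2.1.1]{NN94}, this implies
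\begin{equation}\label{eq:stable}
   \tfrac12\|v\|_z\le\|v\|_{z'}\le2\|v\|_z
   \qquad\text{for all $v$, whenever }\|z'-z\|_z\le\tfrac12 .
\end{equation}

\emph{The boxes.} Let $E(z,a)=\{z':\|z'-z\|_z\le a\}$ and $a=1/(80\sqrt{k+1})$. Choose a maximal set of points $z_1,\dots,z_N\in Z$ whose ellipsoids $E(z_j,a)$ are disjoint. By \eqref{eq:stable}, the ellipsoids $E(z_j,5a)$ cover $Z$. Let the columns of $T_j$ be an orthonormal basis for $\|\cdot\|_{z_j}$, the last one vertical, and put $P_j=z_j+10aT_jQ$. Then the boxes $\frac12P_j$ cover $Z$, and $3P_j\subseteq E(z_j,\frac12)\subseteq\frac32Q$.

On $E(z_j,\frac12)$, the function $\Psi$ is within $O(1)$ of its tangent plane at $z_j$, by \eqref{eq:stable}. By \eqref{eq:smooth}, $H$ is within $O(\theta\Lambda)$ of an affine function there. So $\bend(H,P_j)\le\eta/2$, if $c$ is small.

\emph{Counting.} Write $\Psi_t$ and $\Psi_{tt}$ for the vertical derivatives. A vertical step from $z_j$ of length $\frac12\Psi_{tt}^{-1/2}$, in the descending direction, stays in $2Q$. It decreases $\Psi$ by $\frac12|\Psi_t|\Psi_{tt}^{-1/2}-O(1)$. Since $z_j\in Z$, this decrease is at most $2\eta/\theta+O(\Lambda)=O(\Lambda)$. As $\Psi_{tt}\geq1$, we get
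\begin{equation}\label{eq:flat}
   1+|\Psi_t|=O\bigl(\Lambda\sqrt{\Psi_{tt}}\bigr)
\end{equation}
at $z_j$. Within $E(z_j,a)$, by \eqref{eq:stable}, $\Psi_{tt}$ changes by a constant factor and $\Psi_t$ changes by $O(\sqrt{\Psi_{tt}})$. So \eqref{eq:flat} holds on all of $U=\bigcup_jE(z_j,a)$.

Again by \eqref{eq:stable}, the integral of $\sqrt{\det\nabla^2\Psi}$ over each $E(z_j,a)$ is $\Omega(1)$. Using \eqref{eq:flat} and the Cauchy--Schwarz inequality,
\[
   N\le O(1)\int_U\sqrt{\det\nabla^2\Psi}
   \le O(\Lambda)
   \Bigl(\int_{2Q}\frac{\Psi_{tt}}{1+|\Psi_t|}\Bigr)^{1/2}
   \Bigl(\int_{2Q}\frac{\det\nabla^2\Psi}{1+|\Psi_t|}\Bigr)^{1/2}.
\]
In the first integral, substitute $s=\Psi_t$ on each vertical line. Since $|s|=O(1/\theta)$, the integral is $O(\Lambda)$. In the second, substitute $\xi=\nabla\Psi$, which is injective. We get at most the integral of $1/(1+|\xi_{k+1}|)$ over a cube of side $O(1/\theta)$, which is $O(\theta^{-k}\Lambda)$. Thus $N=O(\theta^{-k/2}\Lambda^2)$.

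\emph{The algorithm.} We do not need to compute $\Psi$. Divide $Q$ into grid cells of side $\Theta(\eta^2)$. The gap is $O(1)$-Lipschitz, and $O(\eta^{-2})$ evaluations estimate it at a point to within $O(\eta^2)$. So we can mark a set of cells that lie in $Z$ and cover all points of gap at most $\eta$.

Call a box $P'$ a \emph{candidate} if the entries of its center and its matrix are multiples of $\eta^2$, and it satisfies $3P'\subseteq2Q$ and $\bend(H,P')\le\eta$. There are $\eta^{-O(1)}$ candidates. Each $P_j$ contains a ball of radius $\Omega(\theta)\gg\eta^2$ about its center. Rounding $P_j$ therefore gives a candidate that contains all cells meeting $\frac12P_j$. So $N$ candidates suffice to contain all marked cells, and the greedy set cover algorithm finds $O(N\log(1/\eta))$ candidates that do.
\end{proof}

\subsection{The Search}

\begin{theorem}\label{thm:dc}
Let $G=\sum_{i=1}^m\pm w_ih_i$, where $m=O(n)$ and $w_i>0$. Assume that:
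\begin{enumerate}
\item[(i)] the $h_i$ are given as members of $\tO(1)$ simple families of convex functions on $3Q$, each of dimension at most $\kappa$;
\item[(ii)] the terms with a minus sign do not depend on $t$; and
\item[(iii)] $\sum_iw_i\bend(h_i,Q)\le1$.
\end{enumerate}
Let $\Omega\subseteq Q$ be simple, and let $\delta>0$ be a constant. There is an algorithm with running time $\tO\bigl((m+\eps^{-\max(k/2,\beta)})\eps^{-\delta}\bigr)$ that returns a point of $\Omega$ or nothing. If a point $z^*\in\Omega$ minimizes $G$ on its vertical chord of $2Q$, then the algorithm returns a point $z$ with $G(z)\le G(z^*)+4\eps$.
\end{theorem}

\begin{proof}
Let $J$ be a large constant, and put $\eta=\eps^{1/J}$. We build a tree of depth $J$. A node of depth $j$ stores a box $P$, with $2P\subseteq2Q$, and a function $G_P=\ell_P+\sum_i\pm w_i^Ph_i$. Here $\ell_P$ is affine, $w_i^P\ge0$, and only the terms of non-zero weight are stored. We maintain the invariants
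\begin{equation}\label{eq:inv}
   \sum_iw_i^P\bend(h_i,P)\le\eta^j
   \qquad\text{and}\qquad
   |G_P-G|\le\frac{j\eps}{2J}\quad\text{on }2P.
\end{equation}
The root stores $Q$ and $G$.

For $j<J$, the children of $P$ are the boxes given by Lemma~\ref{lem:cover} for $B=\eta^j$ and the convex function $H_P=\ell_P+\sum_iw_i^Ph_i$. Consider a child $P'$. Put $b_i=\bend(h_i,P')$, so that $\sum_iw_i^Pb_i\le\eta^{j+1}$. Let $\ell_i$ be the affine function with the shortest gradient that supports $h_i$ at the center of $P'$. By \eqref{eq:bend}, on $2P'$ we can write
\[
   h_i=\ell_i+b_ig_i,\qquad\text{where }0\le g_i\le1,
\]
and $g_i$ is $1$-Lipschitz in the coordinates of $P'$. The terms with $b_i=0$ are affine. For the other terms, the $g_i$ belong to $\tO(1)$ simple families of dimension at most $\kappa$, and Lemma~\ref{lem:labels} provides labels.

Apply Lemma~\ref{lem:thin} separately to each sign and each piece of each family, with masses $w_i^Pb_i$ and $\theta=\eps/(2J\eta^{j+1})$. With the new masses $\mu_i'$, put
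\[
   G_{P'}=\ell_P+\sum_i\pm w_i^P\ell_i+\sum_{i:\,b_i>0}\pm\frac{\mu_i'}{b_i}(h_i-\ell_i).
\]
The total mass is unchanged, and the additional error on $2P'$ is at most $\eps/(2J)$. So \eqref{eq:inv} holds for $P'$.

At a leaf $P$, replace each $h_i$ by a supporting affine function at the center. By \eqref{eq:bend} and \eqref{eq:inv}, the resulting affine function is within $3\eps/2$ of $G$ on $P$. If $P\cap\Omega$ is not empty, minimize the affine function over it, to within $\eps$. Return the point of smallest such value over all leaves.

Suppose that $z^*$ lies in a box $P$ of depth $j<J$. By (ii), the function $H_P-G_P$ does not depend on $t$. So by \eqref{eq:inv}, the gap of $z^*$ for $H_P$ is at most $\eps\le\eta^{j+1}$, and some child of $P$ contains $z^*$. Hence some leaf contains $z^*$, and the error bound follows.

There are $\tO(\eta^{-jk/2})$ nodes of depth $j$. For $j\ge1$, each stores $\tO((\eta^j/\eps)^\beta)$ terms. Since $\eps\le\eta^j\le1$, the product of these two bounds is $\tO(\eps^{-\max(k/2,\beta)})$. The work per stored term is $\tO(\eta^{-O(1)})$, with an exponent that depends only on $k$. This is $\tO(\eps^{-\delta})$ for large $J$.
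\end{proof}

\section{The Main Result and Some Applications}\label{sec:main}

\begin{theorem}\label{thm:main}
Consider the problem of Section~\ref{sec:statement}, with $q\in\{1,2\}$, and let $\delta>0$ be a constant. In time
\[
   O\bigl(n+\eps^{-\max(k/2,\ 2\kappa/(\kappa+2))-\delta}\bigr)
\]
one can compute a point $z\in\cD$ such that $\nu(z)\le(1+\eps)\,\opt$ with high probability, or correctly report that $\opt=0$ and is not attained. The same can be done deterministically in $O(n+\eps^{-\max(k/2,\kappa)-\delta})$ time.
\end{theorem}

\begin{proof}
Compute the layers and the coreset $\cC$ of Section~\ref{sec:reduction}. We reduce the minimization of $\nu_\cC$ to $\tO(1)$ instances of Theorem~\ref{thm:dc}.

\emph{A rough estimate.} The function $\hat\nu=\max_l|S_l|e_l^q$ satisfies $\nu/L\le\hat\nu=O(\nu)$. Its epigraph over $\cD$ is an intersection of $L$ simple sets, so we can compute $\lambda_0=\inf_\cD\hat\nu$ in $L^{O(1)}$ time. If $\lambda_0=0$, then $\opt=0$, and in the same time we find a zero of $\hat\nu$ or report that there is none. Assume that $\lambda_0>0$.

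For the analysis, take a point of $\cD$ of price at most $(1+\eps)\opt$. Let $z^*=(x^*,r^*)$ minimize $\nu_\cC$ on the vertical fiber of $\cD$ through this point. Then $\nu_\cC(z^*)\le(1+\eps)^2\opt$, and hence $\hat\nu(z^*)\le CL\lambda_0$ for a constant $C$. Rescale $r$ and the polynomials so that $CL\lambda_0=n$. Now $\opt=\Omega(n/L)$, and $z^*$ lies in $\cD'=\{z\in\cD:\hat\nu(z)\le n\}$.

Fix $p_0\in S_1$, and put $\rho=\sqrt{p_0+1}$ and $\sigma_l=6(n/|S_l|)^{1/q}$. On $\cD'$ we have $e_l\le\sigma_l/6$ and $e_1\le4$. So for all $(x,r)\in\cD'$ and $p\in\cA_l$,
\begin{equation}\label{eq:near}
   |r-\rho(x)|\le5\qquad\text{and}\qquad
   \bigl|\sqrt{p(x)}-\rho(x)\bigr|\le\sigma_l .
\end{equation}

\emph{The instances.} Split $\cD'$ into $L^{O(1)}$ simple cells, so that each inequality $\rho\le2\sigma_l$ holds everywhere or nowhere in a cell. Let $Y\subseteq X$ be the projection of a cell. Choose $O(1)$ simple functions $b_1,b_2,\dots$ on $Y$, with $|b_j-\rho|\le5$, whose values at $x$ include all boundary points of the fiber $\{r:(x,r)\in\cD\}$ within distance $5$ of $\rho(x)$.

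Let $V$ be spanned by the functions $b_j-\rho$, and by the functions $f/\rho^i$, where $i\in\{0,1,2\}$ and $f$ is a monomial within the degree bound of $\cA$. Note that $\rho=\rho^2/\rho\in V$. Apply Lemma~\ref{lem:charts} to $Y$ and $V$. We form one instance for each chart $\phi$ and each pair $(b,\tau)\in\{(\rho,5),(b_1,0),(b_2,0),\dots\}$. In it, the point $(y,t)$ stands for
\[
   \pi(y,t)=\bigl(\phi(y),\ b(\phi(y))+\tau t\bigr),
\]
and $\Omega$ is the set of $(y,t)\in(-1,1)^k\times[-1,1]$ with $\pi(y,t)\in\cD$. The objective is
\[
   G(y,t)=\nu_\cC(\pi(y,t))=\sum_{p\in\cC}w_p|u_p(y)-\tau t|^q,
   \qquad\text{where } u_p=(\sqrt p-b)\circ\phi .
\]
In some instance, $z^*$ corresponds to a point of $\Omega$ that minimizes $G$ on its vertical line. Indeed, if $r^*$ is interior to its fiber, then it minimizes the convex function $\nu_\cC(x^*,\cdot)$ on all of $\R$, and we use $(\rho,5)$. Otherwise $r^*=b_j(x^*)$ for some $j$, and we use $(b_j,0)$, for which $G$ does not depend on $t$.

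\emph{Semiconvexity.} Let $p\in\cA_l$ and $\sigma=\sigma_l$. We claim that $u_p$ extends to an $O(\sigma)$-semiconvex function on $\R^k$, of magnitude $O(\sigma)$. Since $(b-\rho)\circ\phi$ has $C^2$ norm $O(1)$, we may assume that $b=\rho$.

If $\rho\le2\sigma$ on $Y$, then $0\le p\le9\sigma^2$ on $Y$, by \eqref{eq:near}. So $\sqrt{p\circ\phi}$ is $O(\sigma)$-semiconvex by Lemma~\ref{lem:sqrt}(ii), while $\rho\circ\phi$ has $C^2$ norm $O(\sigma)$. If $\rho>2\sigma$ on $Y$, write
\[
   \sqrt p-\rho=\frac{(p-\rho^2)/\rho}{1+\sqrt{p/\rho^2}} .
\]
Both $(p-\rho^2)/\rho$ and $p/\rho^2$ belong to $V$. By \eqref{eq:near}, the first is $O(\sigma)$ and the second lies in $[1/4,9/4]$. So $u_p$ has $C^2$ norm $O(\sigma)$. This proves the claim.

\emph{Splitting the terms.} On $3Q$ we have $|u_p-\tau t|\le R$, for some $R=O(\sigma)$. Put $a=qR^{q-1}$ and, for a large constant $C'$,
\[
   h_p^-=a\,u_p+C'\sigma^q\|y\|^2,\qquad h_p^+=|u_p-\tau t|^q+h_p^- .
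\]
The function $h_p^-$ is convex and does not depend on $t$. On $[-R,R]$, the function $s\mapsto|s|^q+as$ is a supremum of affine functions with slopes in $[0,2a]$. Substituting $s=u_p-\tau t$ shows that $h_p^+$ is a supremum of convex functions, and so it is convex too.

Thus $G=\sum_pw_p(h_p^+-h_p^-)$, and the terms come from $2L$ simple families, indexed by the sets $\cA_l$. Their total weighted bend is $O(\sum_l|S_l|\sigma_l^q)=O(Ln)=O(L^2\opt)$. We scale $G$ by $\Theta(1/(Ln))$ and apply Theorem~\ref{thm:dc} with accuracy $\Theta(\eps/L^2)$. Among the points returned by all the instances, we output the one that minimizes $\nu_\cC$. It satisfies $\nu_\cC(z)\le\nu_\cC(z^*)+\eps\,\opt$, and so $\nu(z)\le(1+O(\eps))\opt$.

The running time is $O(n)+\tO(\eps^{-A})$, where $A=\max(k/2,\beta)+\delta$. If $n\ge\eps^{-2A}$, then the second term is $O(n)$. Otherwise it is $O(\eps^{-A-\delta})$. Rescaling $\eps$ and $\delta$ completes the proof.
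\end{proof}

In particular, problem \eqref{eq:problem} can be approximated in $O(n+\eps^{-2})$ time for $d\le4$, and in $O(n+\eps^{-(d-1)/2-\delta})$ time for $d\ge5$. These exponents do not depend on the degree or on the linearization dimension.

\subsection{Applications}

For spheres in $\R^k$, take $\cA=\{\|x-s\|^2:s\in\R^k\}$ and $\cD=\R^k\times[0,\infty)$. Then $\kappa=k$, and $2k/(k+2)\le k/2$ for $k\ge2$.

\begin{theorem}[Circles and spheres]
Let $k\ge2$. The best $L_1$- or $L_2$-fit of a sphere to $n$ points in $\R^k$ can be $(1+\eps)$-approximated in $O(n+\eps^{-k/2-\delta})$ time with high probability, and in $O(n+\eps^{-k-\delta})$ time deterministically.
\end{theorem}

For cylinders in $\R^j$, describe the axis by a pair $(a,v)$ with $\|v\|=1$ and $\ip av=0$. These pairs form a closed simple set of dimension $k=2j-2$. The squared distance of a point $s$ from the axis is $\|s-a\|^2-\ip{s}{v}^2$, so $\kappa=j$.

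\begin{theorem}[Cylinders]
Let $j\ge2$. The best $L_1$- or $L_2$-fit of a cylinder to $n$ points in $\R^j$ can be $(1+\eps)$-approximated in $O(n+\eps^{-(j-1)-\delta})$ time with high probability, and in $O(n+\eps^{-j-\delta})$ time deterministically.
\end{theorem}

\section{A Matching Lower Bound}\label{sec:lower}

An instance of \emph{Max-CSP} has $\ell$ variables with values in $\{0,\dots,M-1\}$, and a list of at most $M^{3w}$ constraints, where $w\geq1$. Each constraint forbids one assignment to some set of at most $w$ variables. The task is to compute the smallest number $\mathrm{val}$ of constraints violated by an assignment. Exhaustive search tries $M^\ell$ assignments.

\begin{theorem}\label{thm:lower}
Fix $k\ge2$ and $0<\delta\le1/2$. Suppose that one of the following problems can be $(1+\eps)$-approximated in $O(n^{k-\delta}+\eps^{-k/2+\delta})$ time:
\begin{enumerate}
\item[(i)] $L_1$-fitting a sphere to $n$ points in $\R^k$;
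\item[(ii)] the problem of Section~\ref{sec:statement} with $q=2$, $d=k+1$ and quadratic polynomials.
\end{enumerate}
Then there is a $\delta'>0$ such that all Max-CSP instances with $w\le\delta'\ell$ and $\ell\le M$ can be solved in $O(M^{(1-\delta')\ell})$ randomized time.
\end{theorem}

The reduction uses only numbers of $O(\log n)$ bits, so the conclusion holds in the model of computation of the assumed algorithm. Taking $w=3$ and constant $\ell$, the conclusion contradicts the hyperclique hypothesis \cite{LVW18}. Grouping $v$ Boolean variables into blocks of $\lceil\log_2v\rceil$, it gives a $2^{(1-\Omega(1))v}$ time algorithm for Max-SAT, even with clauses of width $\Omega(v/\log v)$. This is stronger than the failure of the strong exponential time hypothesis \cite{IP01}.

The plan is to build a point set whose price is flat, to high accuracy, on a small cube of centers, and then to write the Max-CSP instance on this plateau as a faint ripple.

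Below, $K\geq4$ is an even constant that depends on $k$ and $\delta$, and $\delta'$ is chosen last. Note that $M\ge\ell\ge1/\delta'$. The notation $O^*$ hides factors of $M^{O(w)}$, with constants independent of $\delta'$.

\subsection{From Constraints to Waves}

\begin{lemma}\label{lem:waves}
In $O^*(1)$ time one can compute a function $\Phi(y)=\sum_j\sigma_j(\ip{u_j}{y})$ on $\R^k$, with $O^*(1)$ terms, such that $\Phi\ge\mathrm{val}$ everywhere, and $\Phi\le\mathrm{val}+1/4$ somewhere in the unit ball. The $u_j$ are unit vectors. The $\sigma_j$ are sinusoids of amplitude $O^*(1)$ and frequency at most $N$, where $M^{\ell/k}\le N=O^*((4M)^{\ell/k})$.
\end{lemma}

\begin{proof}
Index the variables by pairs $(i,j)$, with $1\le i\le k$ and $0\le j<\lceil\ell/k\rceil$. For $0\le a<M$, let $\pi_a$ be the convolution, on $\R/\mathbb Z$, of the indicator of $[a/M,(a+1)/M)$ with the probability density proportional to $\cos^{2D}(\pi\vartheta)$, where $D=M^4$. The $\pi_a$ are non-negative trigonometric polynomials of degree at most $D$, and their sum is $1$. On the middle half of its arc, $\pi_a\ge1-e^{-\Omega(M^2)}$.

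Given $y$, let each variable $(i,j)$ independently take the value $a$ with probability $\pi_a((4M)^j\sqrt k\,y_i)$. Let $\Phi(y)\ge\mathrm{val}$ be the expected number of violated constraints. Each constraint contributes a product of at most $w$ of the polynomials $\pi_a$. Expanding these products gives the stated form.

For an optimal assignment $(a_{ij})$, put $\sqrt k\,y_i=\sum_j(4a_{ij}+1)(4M)^{-j-1}$. Then $\|y\|\le1$, and $(4M)^j\sqrt k\,y_i$ lies, modulo $1$, in the middle half of the arc of $a_{ij}$. So $\Phi(y)\le\mathrm{val}+\ell M^{3w}e^{-\Omega(M^2)}\le\mathrm{val}+1/4$.
\end{proof}

With constant probability, a random unit vector $o$ satisfies $1/|\ip{u_j}{o}|=O^*(1)$ for all $j$. After a rotation and changes of sign, we may assume that $o$ is the first coordinate vector and that $\ip{u_j}{o}>0$. Put
\[
   1/\gamma=\lceil N^{2/(K-2)}\rceil,\qquad m=\gamma^{-(K+4)/2},\qquad\eps=\gamma^{K+3}.
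\]
Then $\gamma^KN^2\le\gamma^2$. Any quantity that is $O^*(\gamma)$ can be made arbitrarily small by the choice of $\delta'$.

\subsection{From Waves to Points}

We first construct a measure on $\R^k$, and discretize it later. The price of a sphere is now the integral of the distance to it.

Put at the origin an integer mass that exceeds all the other mass together. Then for every center $c$ the best radius is $\|c\|$, so we consider only such spheres. The distance of a point $s$ from the sphere is $|g_s(c)|$, where $g_s(c)=\|s-c\|-\|c\|$. We write $c=o+\gamma y$.

For a unit vector $u$ with $\ip uo>0$, let $s_u(\tau)=2(\ip uo+\gamma\tau)u$. Taking a difference of squares,
\begin{equation}\label{eq:kernel}
   g_{s_u(\tau)}(c)=\gamma\,(\tau-\ip uy)\,a_u(\gamma\tau,\gamma y),
   \qquad
   a_u(\gamma\tau,\gamma y)=\frac{4(\ip uo+\gamma\tau)}{\|s_u(\tau)-c\|+\|c\|}.
\end{equation}
Since $\|s_u(0)-o\|=1$, the function $a_u$ is smooth near $(0,0)$, uniformly in $u$, and $a_u(0,0)=2\ip uo$.

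Fix an orthonormal basis $b_1,\dots,b_k$ with $\ip{b_i}{o}>0$. Let $Y$ be the cube given by $|\ip{b_i}{y}|\le1$ for all $i$. It contains the unit ball. Call a function on $Y$ \emph{graded} if it has the form
\[
   \text{const}+\sum_{i=0}^K\gamma^iP_i(y)+O^*(\gamma^{K+1}),
\]
where $P_i$ is a polynomial of degree at most $i+2$ with coefficients $O^*(1)$.

\paragraph{The atoms.}
Put mass $1$ at each of the $2k$ points $o\pm b_i/4$, and mass $k$ at $3o$. As a function of $c$, their price is smooth near $o$. At $o$, its gradient is $2ko-2ko=0$, and its Hessian is
\[
   \tfrac{3k}2(I-oo^{\mathsf T})-8(k-1)I,
\]
which is negative definite since $k\ge2$.

Next put a large constant integer mass $\Lambda$ at each of the \emph{wall points} $s_{b_i}(\pm1)$. For $y\in Y$ and $\xi=\ip{b_i}{y}$, the $i$th pair of wall points has price
\[
   \Lambda\gamma\bigl[(1-\xi)\,a_{b_i}(\gamma,\gamma y)+(1+\xi)\,a_{b_i}(-\gamma,\gamma y)\bigr].
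\]
In its Taylor expansion, the term of order $\gamma$ is constant, the term of order $\gamma^2$ is linear in $y$, and the term of order $\gamma^j$ has degree at most $j$. So the price of all the atoms is $\gamma^2$ times a graded function, whose leading term $P_0$ is a fixed strictly concave quadratic.

\paragraph{Rods.}
The \emph{rod} with direction $u$ and density $\varphi:[-2k,2k]\to\R$ is the image of the measure $\gamma\varphi(\tau)\,d\tau$ under $s_u$. By \eqref{eq:kernel}, its price on $Y$ is $\gamma^2R_u\varphi$, where
\[
   R_u\varphi(y)=\int_{-2k}^{2k}\varphi(\tau)\,|\tau-\ip uy|\,a_u(\gamma\tau,\gamma y)\,d\tau .
\]
We need two properties of $R_u$. Both rest on the fact that the second derivative of $\int f(\tau)|\tau-\xi|\,d\tau$ with respect to $\xi$ is $2f(\xi)$.
\begin{enumerate}
\item[(R1)] Suppose that $\varphi$ agrees on $[-k,k]$ with a polynomial of degree at most $i$, and that $|\varphi|=O^*(1)$. Expand $a_u$ by Taylor's theorem. The coefficient of $\gamma^j$ in $R_u\varphi$ is then a polynomial on $Y$ of degree at most $i+j+2$. So $\gamma^iR_u\varphi$ is graded, and has no terms of order below $i$.
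\item[(R2)] Fix a piecewise polynomial $C^2$ function $\chi$ that equals $1$ on $[-k,k]$ and is supported inside $(-2k,2k)$. For a smooth function $\sigma$, the density $D_u\sigma=(\chi\sigma)''/(4\ip uo)$ has integral zero. Integrating by parts twice gives
\[
   R_uD_u\sigma(y)=\sigma(\ip uy)+O\bigl(\gamma\sup|\chi\sigma|/\ip uo\bigr).
\]
\end{enumerate}

\paragraph{The ripple.}
For each term of $\Phi$, add a rod with direction $u_j$ and density $\gamma+\gamma^KD_{u_j}\sigma_j$. This density is at least $\gamma/2$, since $\gamma^K|D_{u_j}\sigma_j|=O^*(\gamma^2)$. By (R1) and (R2), the price so far is $\gamma^2(F+\gamma^K\Phi)$, where $F$ is graded and has leading term $P_0$.

\paragraph{Flattening.}
We now cancel $F$. The powers $\ip uy^j$, for $u$ in an open hemisphere, span the homogeneous polynomials of degree $j$. Fix a finite set $U$ of unit vectors with $\ip uo>0$ whose powers do so for all $j\le K+2$.

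After enlarging $U$, we can write $-P_0=\sum_{u\in U}f_u(\ip uy)$, where every $f_u$ is a strictly convex quadratic. To see this, subtract a small positive multiple of $\sum_{u\in U}\ip uy^2$ from the quadratic part of $-P_0$. The remaining form is positive definite, so it is a sum of $k$ squares of linear forms that are positive at $o$. Add their directions to $U$, and distribute the affine part of $-P_0$ among the $f_u$.

For each $u\in U$, add a rod whose density is $f_u''/(4\ip uo)$ on $[-k,k]$, and is a positive constant on each of the two outer intervals. Choose the difference of the two outer constants so that the leading term of $R_u\varphi$ is $f_u(\ip uy)$ plus a constant. Choose their sum so that $\int\varphi$ is an integer. This cancels $P_0$, and $F$ remains graded by (R1).

Then, for $i=1,\dots,K$ in turn, write the current term $P_i$ of $F$ as $\sum_{u\in U}f_{u,i}(\ip uy)$, with $\deg f_{u,i}\le i+2$. Subtract $\gamma^iD_uf_{u,i}$ from the density of the rod of $u$. By (R1) and (R2), this cancels $P_i$, leaves the lower orders unchanged, and keeps $F$ graded. In total these densities change by $O^*(\gamma)$, so they stay above a positive constant, and their integrals do not change.

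We now have a positive measure of total mass $O(1)$. For some number $C_0$, its price is
\begin{equation}\label{eq:plateau}
   C_0+\gamma^{K+2}\bigl(\Phi(y)+O^*(\gamma)\bigr)\qquad\text{for all }y\in Y.
\end{equation}

\begin{lemma}\label{lem:confine}
If the constant $\Lambda$ is large enough, then the minimum price is attained at a center in $o+\gamma Y$.
\end{lemma}

\begin{proof}
The rods have total mass $O^*(\gamma)$, and the walls contribute $O(\Lambda\gamma)$ at $c=o$. So for small $\delta'$, the price at $o$ is bounded independently of $\Lambda$. If $\|c-o\|\ge1/8$, then by \eqref{eq:kernel} some wall point is at distance $\Omega(1)$ from the sphere. The price is then $\Omega(\Lambda)$, which is larger.

Let $\|c-o\|\le1/8$, and write $g_\pm=g_{s_{b_i}(\pm1)}$. We have
\[
   |g_+|+|g_-|=(g_+-g_-)+2\max(0,-g_+)+2\max(0,g_-).
\]
The first term has gradient $O(\gamma)$. By \eqref{eq:kernel}, the other two terms, summed over $i$, vanish on $o+\gamma Y$ and are $\Omega(\Delta)$ at distance $\Delta$ from it. The price of the remaining mass is Lipschitz in $c$, with a constant independent of $\Lambda$. So moving $c$ to the nearest point of $o+\gamma Y$ does not increase the price.
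\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

(i) The mass of every atom and every rod is a multiple of $\gamma^2$, and hence of $1/m$. Cut each rod into intervals of mass $1/m$, and replace each interval by a point of mass $1/m$ at its centroid. Split the atoms into points of mass $1/m$ as well. This gives $n=O(m)$ points of equal mass.

All densities are at least $\gamma/2$, so the intervals have length $O(1/(\gamma m))$. Along a line, the distance to any sphere is the absolute value of a convex $1$-Lipschitz function. So its derivative has total variation $O(1)$. The error on an interval is at most the product of its mass, its length, and the variation of this derivative on it. Hence the price of every sphere changes by $O^*(1/(\gamma m^2))=O^*(\gamma^{K+3})$. Within the same error, we can make the points distinct and round them to $O(\log n)$ bits. All the integrals involved are elementary, so the construction takes $O^*(n)$ time.

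Run the assumed algorithm on these points. The optimal price, with masses $1/m$, is $O(1)$. By \eqref{eq:plateau} and Lemma~\ref{lem:confine}, the returned sphere has price
\[
   C_0+\gamma^{K+2}\bigl(\min\nolimits_Y\Phi+O^*(\gamma)\bigr).
\]
Evaluating the price at $y=0$ gives $C_0$ to the same accuracy. By Lemma~\ref{lem:waves}, this determines $\mathrm{val}$.

We have $n=O(N^{(K+4)/(K-2)})$ and $1/\eps=O(N^{2(K+3)/(K-2)})$. For large $K$, the total time is therefore
\[
   O^*(N^{k-\delta/2})=M^{O(w)}(4M)^{(1-\delta/(2k))\ell}.
\]
This is $O(M^{(1-\delta')\ell})$ for small $\delta'$.

(ii) Here no flattening is needed. Let $\cD=\{(x,2k):\|x\|\le1\}$. For each term of $\Phi$, take the polynomials $(\tau-\ip{u_j}{x})^2$, for $\tau\in[-2k,2k]$, with density $1-\gamma^K(\chi\sigma_j)''\ge1/2$. For $|\xi|\le1$, the integral $\int_{-2k}^{2k}(|\tau-\xi|-2k)^2\,d\tau$ does not depend on $\xi$. Integrating by parts, the total price on $\cD$ is a constant plus $8k\gamma^K\Phi(x)$, and it is $O^*(1)$. Discretize as in (i), with $n=O^*(m)$ polynomials and error $O^*(m^{-2})$, and conclude in the same way. \qed

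\section{Conclusions}\label{sec:concl}

Under the assumption of Section~\ref{sec:lower}, we have determined the exponent of $1/\eps$ for $L_1$-fitting a sphere in every dimension $k\ge2$, and for the general fitting problem whenever $k\ge4$.

Several questions remain. For $k\le3$ and large $\kappa$, our exponent $2\kappa/(\kappa+2)$ exceeds $k/2$, and we do not know the truth. The lower bound does not cover cylinders, or $L_2$-fitting of spheres, and these problems may be easier. It would also be good to remove the factor $\eps^{-\delta}$, and to match the randomized bound deterministically. Finally, the constants that come from the charts are enormous, so a practical algorithm with these guarantees is still missing.

\begin{thebibliography}{AAFM20}
\small

\bibitem[AAFM20]{AAFM20}
R.~Arya, S.~Arya, G.~D. da Fonseca, and D.~M. Mount.
Optimal bound on the combinatorial complexity of approximating polytopes.
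In \emph{Proc. SODA}, 2020. arXiv:1910.14459.

\bibitem[AFM17]{AFM17}
S.~Arya, G.~D. da Fonseca, and D.~M. Mount.
Optimal approximate polytope membership.
In \emph{Proc. SODA}, 2017. arXiv:1612.01696.

\bibitem[AHV04]{AHV04}
P.~K. Agarwal, S.~Har-Peled, and K.~R. Varadarajan.
Approximating extent measures of points.
\emph{J. ACM}, 51, 2004.

\bibitem[AHY08]{AHY08}
P.~K. Agarwal, S.~Har-Peled, and H.~Yu.
Robust shape fitting via peeling and grating coresets.
\emph{Discrete Comput. Geom.}, 39, 2008.

\bibitem[BE15]{BE15}
S.~Bubeck and R.~Eldan.
The entropic barrier: a simple and optimal universal self-concordant barrier.
In \emph{Proc. COLT}, 2015. arXiv:1412.1587.

\bibitem[BL88]{BL88}
J.~Bourgain and J.~Lindenstrauss.
Distribution of points on spheres and approximation by zonotopes.
\emph{Israel J. Math.}, 64, 1988.

\bibitem[BN19]{BN19}
G.~Binyamini and D.~Novikov.
Complex cellular structures.
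\emph{Ann. of Math.}, 190, 2019. arXiv:1802.07577.

\bibitem[BPR06]{BPR06}
S.~Basu, R.~Pollack, and M.-F. Roy.
\emph{Algorithms in Real Algebraic Geometry}.
Springer, second edition, 2006.

\bibitem[Dud74]{Dud74}
R.~M. Dudley.
Metric entropy of some classes of sets with differentiable boundaries.
\emph{J. Approx. Theory}, 10, 1974.

\bibitem[EF20]{EF20}
D.~Epstein and D.~Feldman.
Sphere fitting with applications to machine tracking.
\emph{Algorithms}, 13, 2020.

\bibitem[FP78]{FP78}
C.~Fefferman and D.~H. Phong.
On positivity of pseudo-differential operators.
\emph{Proc. Nat. Acad. Sci. USA}, 75, 1978.

\bibitem[Gla63]{Gla63}
G.~Glaeser.
Racine carr\'ee d'une fonction diff\'erentiable.
\emph{Ann. Inst. Fourier}, 13, 1963.

\bibitem[Gro87]{Gro87}
M.~Gromov.
Entropy, homology and semialgebraic geometry (after Y.~Yomdin).
\emph{Ast\'erisque}, 145--146, 1987.

\bibitem[Har07]{Har07}
S.~Har-Peled.
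How to get close to the median shape.
\emph{Comput. Geom.}, 36, 2007. arXiv:2601.12529.

\bibitem[HK05]{HK05}
S.~Har-Peled and V.~Koltun.
Separability with outliers.
In \emph{Proc. ISAAC}, 2005.

\bibitem[IP01]{IP01}
R.~Impagliazzo and R.~Paturi.
On the complexity of $k$-SAT.
\emph{J. Comput. System Sci.}, 62, 2001.

\bibitem[LVW18]{LVW18}
A.~Lincoln, V.~Vassilevska Williams, and R.~Williams.
Tight hardness for shortest cycles and paths in sparse graphs.
In \emph{Proc. SODA}, 2018.

\bibitem[Mat96]{Mat96}
J.~Matou\v{s}ek.
Improved upper bounds for approximation by zonotopes.
\emph{Acta Math.}, 177, 1996.

\bibitem[NN94]{NN94}
Y.~Nesterov and A.~Nemirovskii.
\emph{Interior-Point Polynomial Algorithms in Convex Programming}.
SIAM, 1994.

\bibitem[vdD98]{vdD98}
L.~van den Dries.
\emph{Tame Topology and O-minimal Structures}.
Cambridge University Press, 1998.

\bibitem[VX12]{VX12}
K.~Varadarajan and X.~Xiao.
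A near-linear algorithm for projective clustering integer points.
In \emph{Proc. SODA}, 2012.

\end{thebibliography}

\end{document}
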